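\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inte}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{headthm}{Theorem}
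\renewcommand{\theheadthm}{\Alph{headthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Polynomial volume functions of multigraded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cid-Ruiz, Mohammadi and Monin proved that a multigraded domain of almost integral type with decomposable grading has a polynomial volume function with non-negative coefficients.
We extend this theorem to domains of finite volume and prove a converse: the multiplication of $A$ is asymptotically surjective if and only if the volume of the products $[A]_{n\ba}[A]_{n\bb}$ is a polynomial in $(\ba,\bb)$.
For decomposable gradings, the Hilbert function is asymptotic to the polynomial whenever all degrees tend to infinity, at arbitrary relative rates.

We also determine, up to boundary, which polynomials occur. They are volume polynomials, and every interior point of the set of volume polynomials occurs. Some boundary points do not occur, and in degree two we give the exact answer.
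\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about multigraded algebras whose Hilbert functions are asymptotically governed by a polynomial.
For singly graded algebras and linear series, the leading term of the Hilbert function was computed with Newton--Okounkov bodies by Kaveh and Khovanskii \cite{KK} and by Lazarsfeld and Musta\c{t}\u{a} \cite{LM}.
Our starting point is the multigraded theory of Cid-Ruiz, Mohammadi and Monin \cite{CMM}.

Let $\kk$ be any field. Let $A$ be an $\NN^s$-graded $\kk$-domain with finite dimensional components and with $[A]_{\ee_i}\neq0$ for all $i$.
Let $K$ be its field of fractions of degree zero, and suppose that the transcendence degree $q$ of $K$ over $\kk$ is finite and positive.
The \emph{volume function} of $A$ is
\[
F_A(\ba)=\lim_{n\to\infty}\frac{\dim_\kk [A]_{n\ba}}{n^q},\qquad \ba\in\ZZ_+^s.
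\]
The algebra $A$ is of \emph{almost integral type} if it is a graded subalgebra of a finitely generated graded algebra $B\subset R[t_1,\dots,t_s]$, where $R$ is a $\kk$-domain and $B$ is finite over the subalgebra generated by the $[B]_{\ee_i}$. In that case $q=\dim(A)-s$.
The grading is \emph{decomposable} if $[A]_\bn=[A]_{n_1\ee_1}\cdots[A]_{n_s\ee_s}$ for all $\bn\in\NN^s$.

\begin{theorem}[{\cite[Theorem 5.5]{CMM}}]\label{thm-CMM}
If $A$ is of almost integral type and has a decomposable grading, then $F_A$ agrees with a homogeneous polynomial $G_A$ of degree $q$ with non-negative coefficients.
\end{theorem}

We sharpen both the hypotheses and the conclusion of this theorem.
In place of almost integral type, we only ask that $A$ be of \emph{finite volume}, meaning that $\dim_\kk[A]_{(n,\dots,n)}=O(n^q)$.
This is necessary for $F_A$ to be finite. It is strictly weaker than almost integral type, by Maclean's example \cite{Mac} of an approximable algebra in the sense of Chen \cite{Chen}.

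\subsection{A criterion for polynomiality}
The question of when $F_A$ is a polynomial is raised in \cite[\S1.2]{CMM}.
The function $F_A$ alone says little about the structure of $A$. Any continuous, homogeneous, log-concave function is a volume function \cite{KLM}, and $F_A$ can be a polynomial by cancellation even when $A$ is finitely generated (Example~\ref{ex-cancel}).
We show that such cancellation is impossible for
\[
F^\sharp_A(\ba,\bb)=\lim_{n\to\infty}\frac{\dim_\kk\big([A]_{n\ba}[A]_{n\bb}\big)}{n^q},
\]
which is the volume function of the $\NN^{2s}$-graded algebra $\bigoplus_{\bmm,\bn}[A]_\bmm[A]_\bn$.
We call $A$ \emph{asymptotically decomposable} if
\[
\lim_{n\to\infty}\frac{\dim_\kk\big([A]_{n\ba}[A]_{n\bb}\big)}{\dim_\kk[A]_{n(\ba+\bb)}}=1\qquad\text{for all }\ba,\bb\in\ZZ_+^s.
\]
Let $\VV^q_s$ be the set of \emph{volume polynomials} over $\kk$ of degree $q$ in $s$ variables. These are the limits of positive multiples of intersection polynomials of semiample divisors (Definition~\ref{def-vol}).

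\begin{headthm}[Theorem~\ref{thm-criterion}]\label{thmA}
For an algebra $A$ of finite volume, the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is asymptotically decomposable.
\item $F_A^\sharp$ is a polynomial.
\item For every divisorial valuation of $K$, the asymptotic order of vanishing of $A$ in the direction $\ba$ is a linear function of $\ba\in\ZZ_+^s$.
\end{enumerate}
If they hold, then $F_A$ agrees with a polynomial $G_A\in\VV^q_s$. They hold when the grading is decomposable.
\end{headthm}

The main point is the implication (b)$\Rightarrow$(a), which we prove by an induction based on the Hodge index theorem.
Theorem~\ref{thmA} produces polynomials that no algebra with decomposable grading has (Example~\ref{ex-zonotope}).

\subsection{Algebras with decomposable grading}
Theorem~\ref{thm-CMM} describes the Hilbert function along rays.
It gives no information when the degrees grow at different rates, where $G_A(\bn)$ may be much smaller than $|\bn|^q$.
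Our second result removes this restriction.

\begin{headthm}[Theorem~\ref{thm-uniform}]\label{thmB}
If $A$ has finite volume and a decomposable grading, then
\[
\frac{\dim_\kk[A]_\bn}{G_A(\bn)}\longrightarrow1\qquad\text{as }\min(n_1,\dots,n_s)\to\infty.
\]
\end{headthm}

\subsection{The polynomials that occur}
Let $\GG^q_s$ be the set of polynomials $G_A$, where $A$ runs over the $\NN^s$-graded $\kk$-domains of almost integral type with decomposable grading and dimension $q+s$.
The inclusion $\GG_s^q\subset\VV^q_s$ already follows from the approximation result \cite[Corollary 5.8]{CMM}.
Thus $G_A$ is Lorentzian \cite{BH} and satisfies further inequalities such as those of \cite{HMWX}.
We show that there are no other closed conditions on $G_A$, and that no limit is needed to reach the interior.

\begin{headthm}[Theorem~\ref{thm-interior}]\label{thmC}
For all $q,s\ge1$ we have
\[
\inte(\VV^q_s)\ \subset\ \GG^q_s\ \subset\ \VV^q_s\ =\ \overline{\inte(\VV^q_s)}.
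\]
Every point of $\inte(\VV^q_s)$ with rational coefficients is a rational multiple of the intersection polynomial of semiample divisors on a projective variety.
\end{headthm}

The last assertion says that, away from the boundary, the multidegrees of irreducible multiprojective varieties are subject only to closed conditions, up to a common multiple.
This was known for $s=2$ by Huh \cite[Theorem 21]{Huh12} and for $q=2$ by Huang, Huh, Micha{\l}ek, Wang and Wang \cite[Theorem 1.8]{HHMWW}. In those cases $\VV^q_s$ is the set of Lorentzian polynomials, and the boundary is covered as well.
No description of $\VV^q_s$ is known in general (see \cite{GHMSW,Huh26}), and our proof does not need one.

One would like to have $\GG^q_s=\VV^q_s\setminus\{0\}$. This is false, because there is an arithmetic obstruction on the boundary. In degree two it is the only obstruction.

\begin{headthm}[Theorem~\ref{thm-boundary}]\label{thmD}
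A nonzero quadratic form with Hessian $M$ lies in $\GG^2_s$ if and only if
\begin{enumerate}[(i)]
\item $M$ has non-negative entries and exactly one positive eigenvalue, and
\item there are real numbers $\lambda_i>0$ such that $\lambda_i\lambda_jM_{ij}\in\QQ$ whenever $M_{ii}=M_{jj}=0$.
\end{enumerate}
In particular, $\GG^2_4\neq\VV^2_4\setminus\{0\}$.
\end{headthm}

For $q\ge3$ we do not determine in general which boundary points lie in $\GG^q_s$.
We also leave open whether every nonzero volume polynomial is the volume function of an asymptotically decomposable algebra.

\subsection{Organization of the paper}
Section~\ref{sec-prelim} collects the results that we quote.
Section~\ref{sec-families} sets up mixed multiplicities for graded families of subspaces of $K$.
We prove Theorem~\ref{thmA} in Section~\ref{sec-criterion} and Theorem~\ref{thmB} in Section~\ref{sec-uniform}.
Section~\ref{sec-realization} contains the proofs of Theorems~\ref{thmC} and~\ref{thmD}.

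\section{Notation and preliminaries}\label{sec-prelim}

We write $\ZZ_+$ for the positive integers, $\ee_i$ for the standard basis vectors, $\one=(1,\dots,1)$ and $|x|=x_1+\dots+x_s$.
Vectors are compared entrywise.
A \emph{variety} is an integral projective $\kk$-scheme. Dimensions of vector spaces and intersection numbers are taken over $\kk$.

For a semigroup $S\subset\ZZ^q\times\ZZ_+$, let $[S]_n$ be its set of points of height $n$, and let $n\star[S]_p$ be the set of sums of $n$ elements of $[S]_p$.
Let $\Delta(S)\subset\RR^q$ be the slice at height one of the closed cone generated by $S$.

\begin{theorem}[{\cite[Theorem 1.18, Corollary 1.16, Theorem 1.27]{KK}}]\label{thm-KK}
If $S$ generates the group $\ZZ^{q+1}$ and $\#[S]_n=O(n^q)$, then $\Delta(S)$ is compact and
\[
\lim_{n\to\infty}\frac{\#[S]_n}{n^q}=\Vol\Delta(S)=\lim_{p\to\infty}\lim_{n\to\infty}\frac{\#(n\star[S]_p)}{(np)^q}.
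\]
\end{theorem}

Next we recall the intersection index of Kaveh and Khovanskii \cite{KK10}.
Let $K/\kk$ be a finitely generated field extension of transcendence degree $q\ge1$.
A \emph{model} is a normal variety with function field $K$.
A \emph{divisorial valuation} is the order of vanishing $\ord_Z$ along a prime divisor $Z$ of some model.

Given nonzero finite dimensional subspaces $N_1,\dots,N_q\subset K$, choose a model $X$ on which the sheaves $N_i\OO_X\subset K$ are invertible. They are globally generated, and their intersection number $[N_1,\dots,N_q]$ does not depend on $X$.

\begin{lemma}\label{lem-index}
\begin{enumerate}[(i)]
\item The index is symmetric and non-negative. In each argument it is additive with respect to products of subspaces, increasing with respect to inclusion, and invariant under multiplication by $K^*$.
\item If $1\in N$ and $\kk(N)=K$, then $[N,\dots,N]=q!\lim_n\dim(N^n)/n^q$.
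\item If $1,z_i\in N_i$, with $z_1,\dots,z_q$ algebraically independent, then $[N_1,\dots,N_q]>0$.
\item If $q\ge 2$ and $D_3,\dots,D_q$ are nef $\RR$-divisors on a model, then the form $(D\cdot D'\cdot D_3\cdots D_q)$ has at most one positive eigenvalue on the span of any finite set of nef divisors.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the projection formula and the nefness of globally generated sheaves.
For (iii), the index of the subspaces $\langle1,z_i\rangle$ is $[K:\kk(z_1,\dots,z_q)]$.
Part (iv) is the Hodge index theorem; see \cite[Theorem 4.6]{BH} for algebraically closed $\kk$.
In general, the components of $X_{\overline\kk}$ are conjugate. So the intersection numbers on $X$ are a fixed positive multiple of those on one reduced component.
\end{proof}

\begin{definition}[{\cite{GHMSW}}]\label{def-vol}
A form of degree $q$ in $x_1,\dots,x_s$ is \emph{realizable} if it equals
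\[
\frac{\lambda}{q!}(x_1D_1+\dots+x_sD_s)^q
\]
for some $\lambda\in\QQ_{\ge0}$ and semiample $\QQ$-divisors $D_i$ on a $q$-dimensional variety.
The set $\VV^q_s$ is the closure of the set of realizable forms in the space $\RR[x]_q$ of all forms of degree $q$.
\end{definition}

Realizable forms over $\kk$ and over $\overline\kk$ are the same. In one direction, pass to a component as above. In the other, descend to a finite extension of $\kk$.
Substituting linear forms with non-negative rational coefficients preserves realizability.

Suppose that $g\neq0$ is realizable. Multiples of the $D_i$ then define a generically finite map to a product of projective spaces. Passing to its image, we may assume that the variety is embedded in that product and that the $D_i$ are the hyperplane classes.

\begin{theorem}[{\cite[Theorem 1.8]{HHMWW}, see also \cite[\S1]{GHMSW}}]\label{thm-quadrics}
A quadratic form with rational coefficients is realizable if and only if its Hessian has non-negative entries and at most one positive eigenvalue.
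\end{theorem}

\section{Graded families of subspaces}\label{sec-families}

In this section we attach a multilinear intersection form to an algebra of finite volume.
The methods are known. Limits of intersection numbers of this kind underlie the theory of nef $b$-divisors of Dang and Favre \cite{DF} and the local theory of Cutkosky \cite{Cut26}.
We give proofs because we work over any field and without the assumption of almost integral type.

\begin{setup}\label{setup}
Let $A$ be an $\NN^s$-graded $\kk$-domain with finite dimensional components, and fix $0\ne f_i\in[A]_{\ee_i}$ for each $i$.
Put
\[
L_\bn=f_1^{-n_1}\cdots f_s^{-n_s}[A]_\bn .
\]
Then $1\in L_\bn$ and $L_\bmm L_\bn\subset L_{\bmm+\bn}$, so $L_\bmm\subset L_\bn$ for $\bmm\le\bn$.
Let $K$ be the fraction field of the ring $\bigcup_nL_{n\one}$.
We assume that $K/\kk$ has finite transcendence degree $q\ge1$ and that $\dim L_{n\one}=O(n^q)$.
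\end{setup}

Algebras of almost integral type with $\dim(A)>s$ satisfy these assumptions \cite[\S4]{CMM}.

\begin{lemma}
The extension $K/\kk$ is finitely generated.
\end{lemma}

\begin{proof}
Choose $p$ such that $L_{p\one}$ contains a transcendence basis $z_1,\dots,z_q$. Then $K$ is spanned over $\kk(z)$ by $\bigcup_nL_{n\one}$.
If $L_{m\one}$ contains $r$ elements that are linearly independent over $\kk(z)$, then $\dim L_{(m+np)\one}\ge r\binom{n+q}{q}$ for all $n$.
This bounds $r$ independently of $m$, so $[K:\kk(z)]<\infty$.
\end{proof}

\begin{definition}
A \emph{family} is a sequence $V=(V_n)_{n\ge1}$ of $\kk$-subspaces of $K$ such that
\begin{enumerate}[(i)]
\item $1\in V_n$ and $V_mV_n\subset V_{m+n}$ for all $m,n$;
\item there are $c\in\ZZ_+$ and $g\in K^*$ with $g^nV_n\subset L_{cn\one}$ for all $n$.
\end{enumerate}
It is \emph{big} if $\kk(V_n)=K$ for $n\gg0$.
\end{definition}

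For $\ba\in\NN^s$ we have the family $V^\ba=(L_{n\ba})_n$, which is big if $\ba\in\ZZ_+^s$.
The product $VW=(V_nW_n)_n$ of two families is a family, and it is big if one factor is big.
A finite dimensional subspace $N\subset K$ containing $1$ gives a family $(N^n)_n$, as one sees by clearing denominators. We denote this family by $N$ too.

For families $V(1),\dots,V(q)$ we define
\begin{equation}\label{eq-mixed}
V(1)\cdots V(q)=\sup_{p_1,\dots,p_q}\frac{[V(1)_{p_1},\dots,V(q)_{p_q}]}{p_1\cdots p_q}.
\end{equation}
Since $(V_p)^m\subset V_{mp}$, the quotient does not decrease when $p_i$ is replaced by a multiple.
So the supremum is the limit along $p_1=\dots=p_q=j!$ as $j\to\infty$.
It is finite: by Lemma~\ref{lem-index}(i),(ii), for $p\gg0$ and a fixed $c$ we have
\[
[V(1)_p,\dots,V(q)_p]\le[L_{cp\one},\dots,L_{cp\one}]\le q!\,(cp)^q\limsup_n\frac{\dim L_{n\one}}{n^q}.
\]
Thus \eqref{eq-mixed} is symmetric, non-negative, monotone, and additive with respect to products of families.

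Extend \eqref{eq-mixed} multilinearly to formal real combinations of families, and let $\CC$ be the quotient by the kernel of this form.
The class of a product of families is the sum of their classes, and the class of $(V_{mn})_n$ is $m$ times that of $V$.
From now on, monomials of degree $q$ in elements of $\CC$ denote values of the form.

A class is \emph{nef} if it is a non-negative combination of families. It is \emph{big} if, in addition, a big family occurs with positive coefficient.
Big classes span $\CC$, and a product of $q$ big classes is positive by Lemma~\ref{lem-index}(iii).
We write $E\ge0$ if the product of $E$ with any $q-1$ nef classes is non-negative.
For instance, $V-W\ge0$ if $W_n\subset V_n$ for all $n$.

\begin{lemma}\label{lem-hodge}
Let $q\ge2$, let $R$ be a product of $q-2$ big classes, and let $U$ be big.
If $E\in\CC$ satisfies $EUR=0$, then $E^2R\le0$. If moreover $E^2R=0$, then $ENR=0$ for all $N\in\CC$.
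\end{lemma}

\begin{proof}
By Lemma~\ref{lem-index}(iv) and passage to the limit, the form $(N,N')\mapsto NN'R$ has at most one positive eigenvalue on every finite dimensional subspace.
Since $U^2R>0$, it is negative semidefinite on $U^\perp$.
An isotropic vector of $U^\perp$ is therefore orthogonal to $U^\perp$, as well as to $U$.
\end{proof}

Fix a surjective valuation $\nu:K^*\to\ZZ^q$, trivial on $\kk$, whose residue field has finite degree $\ell$ over $\kk$ (see \cite[\S3.2]{CMM}).
For a big family $V$, let $\Delta(V)$ be the closure of $\bigcup_n\frac1n\nu(V_n\setminus0)$.

\begin{proposition}\label{prop-fujita}
If $V$ is big, then $\Delta(V)$ is a compact convex set with nonempty interior,
\[
\dim V_1\le\ell\cdot\#\big(\Delta(V)\cap\ZZ^q\big),\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{\dim V_n}{n^q}=\ell\cdot\Vol\Delta(V)=\frac{V^q}{q!}.
\]
\end{proposition}

\begin{proof}
We follow \cite[\S3.1]{CMM}. For $1\le t\le\ell$, let $\Gamma^t$ be the set of $(v,n)$ such that
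\[
\{g\in V_n:\nu(g)\ge v\}\big/\{g\in V_n:\nu(g)>v\}
\]
has dimension at least $t$. This dimension is at most $\ell$, so $\dim V_n=\sum_t\#[\Gamma^t]_n$. The inequality follows. We also have $\Gamma^1+\Gamma^t\subset\Gamma^t\subset\Gamma^1$.

Since $K$ is the fraction field of $\bigcup_nV_n$, the semigroup $\Gamma^1$ generates $\ZZ^{q+1}$.
Clearing the denominators of $\ell$ elements of value zero with linearly independent residues shows that $\Gamma^\ell\ne\emptyset$.
So each $\Gamma^t$ is a semigroup containing a translate of $\Gamma^1$. It therefore generates $\ZZ^{q+1}$ and has $\Delta(\Gamma^t)=\Delta(V)$.
Theorem~\ref{thm-KK} now gives compactness and the first equality.

For the second equality, note that
\[
\ell\cdot\#(n\star[\Gamma^\ell]_p)\le\dim(V_p)^n\le\dim V_{np}.
\]
Divide by $(np)^q$, let $n\to\infty$ using Lemma~\ref{lem-index}(ii), and let $p\to\infty$ using Theorem~\ref{thm-KK}.
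\end{proof}

For a divisorial valuation, let $\ord_Z(N)$ be the minimum of $\ord_Z$ on $N\setminus0$.
The \emph{asymptotic order of vanishing} of a family is
\[
\ord_Z(V)=\inf_n\frac{\ord_Z(V_n)}{n}=\lim_{n\to\infty}\frac{\ord_Z(V_n)}{n}.
\]
The next result is a theorem of Rees type. Closely related statements are in Boucksom's appendix to \cite{Sz}, in \cite[\S4]{Cut19} and, for local rings, in \cite{BLQ}.

\begin{proposition}\label{prop-rees}
The number $\ord_Z(V)$ is finite for every family $V$.
For big families with $W_n\subset V_n$ for all $n$, the following are equivalent:
\begin{enumerate}[(i)]
\item $W^q=V^q$.
\item $W=V$ in $\CC$.
\item $\ord_Z(W)=\ord_Z(V)$ for every divisorial valuation.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $N_2,\dots,N_q$ be subspaces containing $1$ that generate invertible sheaves on a model $X$. We claim that
\begin{equation}\label{eq-ord}
V\cdot N_2\cdots N_q=-\sum_{Z\subset X}\ord_Z(V)\,(N_2\cdots N_q\cdot Z),
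\end{equation}
where $Z$ runs over the prime divisors of $X$.
With the subspace $V_p$ in place of $V$, this is the projection formula.
The terms $-\ord_Z(V_p)/p$ are non-negative and increase along $p=j!$, so \eqref{eq-ord} follows by monotone convergence.

Take the $N_i$ very ample, so that all the weights in \eqref{eq-ord} are positive.
This shows that $\ord_Z(V)$ is finite. Since $\ord_Z(W)\ge\ord_Z(V)$, it also shows that (ii) implies (iii).
If (iii) holds, then $V$ and $W$ have the same product with any subspaces $N_2,\dots,N_q$. Taking suprema in \eqref{eq-mixed} gives (ii).
Clearly (ii) implies (i).

Assume (i) and put $E=V-W\ge0$. We prove by induction on $0\le r\le q-1$ that
\[
E\,P_1\cdots P_r\,W^jV^{q-1-r-j}=0
\]
for all big classes $P_i$ and all $0\le j\le q-1-r$.
For $r=0$, these numbers are non-negative and their sum is $V^q-W^q=0$.
For the inductive step, let $R=P_1\cdots P_rW^jV^{q-2-r-j}$.
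Then $EVR=EWR=0$, so $E^2R=0$, and Lemma~\ref{lem-hodge} gives $EP_{r+1}R=0$.
The case $r=q-1$ is (ii).
\end{proof}

\section{Asymptotically decomposable algebras}\label{sec-criterion}

Here we prove Theorem~\ref{thmA}. We keep Setup~\ref{setup}.
For $\ba\in\ZZ_+^s$, let $D(\ba)\in\CC$ be the class of $V^\ba$.
Since $D(m\ba)=mD(\ba)$, we can extend $D$ homogeneously to $\QQ_{>0}^s$. Its values are big, and
\begin{equation}\label{eq-super}
D(\ba+\bb)\ge D(\ba)+D(\bb).
\end{equation}
By Proposition~\ref{prop-fujita}, the limits defining $F_A$ and $F_A^\sharp$ exist, and
\begin{equation}\label{eq-F}
F_A(\ba)=\frac{D(\ba)^q}{q!}>0,\qquad F_A^\sharp(\ba,\bb)=\frac{(D(\ba)+D(\bb))^q}{q!}.
\end{equation}
Thus $A$ is asymptotically decomposable exactly when $F^\sharp_A(\ba,\bb)=F_A(\ba+\bb)$ for all $\ba,\bb$.

The key step is the following proposition. It needs polynomiality in only one of the two arguments.

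\begin{proposition}\label{prop-key}
Let $\bb\in\ZZ_+^s$. Suppose that $F_A^\sharp(\,\cdot\,,m\bb)$ is a polynomial on $\ZZ_+^s$ for every $m\in\ZZ_+$.
Then $F_A^\sharp(\ba,\bb)=F_A(\ba+\bb)$ for all $\ba\in\ZZ_+^s$.
\end{proposition}

\begin{proof}
Put $U=D(\bb)$. By hypothesis, $(D(x)+mU)^q$ is a polynomial in $x$ for each $m$.
Interpolating in $m$, we find polynomials $g_k$ with $g_k(x)=D(x)^kU^{q-k}$ on $\ZZ_+^s$.
Since $D$ is homogeneous, $g_k$ is homogeneous of degree $k$, and the equality holds on $\QQ_{>0}^s$.

Fix $\ba$. For rational $\varepsilon>0$, put
\[
P=D(\ba),\qquad Q=D(\bb+\varepsilon\ba),\qquad E=Q-U-\varepsilon P.
\]
Choose $c\in\ZZ_+$ with $c\bb-\ba\in\ZZ_+^s$. By \eqref{eq-super} we have $E\ge0$ and $Q\le(1+c\varepsilon)U$. Hence
\begin{equation}\label{eq-small}
0\le E\le c\varepsilon U.
\end{equation}
For $1\le k\le q$, consider
\[
\rho_k(\varepsilon)=\big(Q^k-(U+\varepsilon P)^k\big)U^{q-k}=g_k(\bb+\varepsilon\ba)-(U+\varepsilon P)^kU^{q-k}.
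\]
This is a polynomial in $\varepsilon$ of degree at most $k$. Its coefficient of $\varepsilon^k$ is $g_k(\ba)-P^kU^{q-k}=0$, so $\deg\rho_k<k$.

We prove by induction on $k$ that $\rho_k=0$ and that, for all $\varepsilon$,
\begin{equation}\label{eq-induction}
E\,Q^jP^iU^{q-1-i-j}=0\qquad\text{whenever }i+j\le k-1.
\end{equation}
Assume \eqref{eq-induction} for $i+j\le k-2$, which is vacuous if $k=1$.
Put $w_j=EQ^jP^{k-1-j}U^{q-k}\ge0$ for $0\le j\le k-1$.
Factoring the difference of $k$-th powers and using the inductive hypothesis, we get
\[
\rho_k(\varepsilon)=\sum_{j=0}^{k-1}EQ^j(U+\varepsilon P)^{k-1-j}U^{q-k}=\sum_{j=0}^{k-1}\varepsilon^{k-1-j}w_j.
\]

For $1\le j\le k-1$, let $R=Q^{j-1}P^{k-1-j}U^{q-k}$, a product of $q-2$ big classes.
The inductive hypothesis gives $EUR=0$, so $E^2R\le0$ by Lemma~\ref{lem-hodge}. Therefore
\[
w_j=E(U+\varepsilon P+E)R\le\varepsilon EPR=\varepsilon w_{j-1}.
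\]
Together with \eqref{eq-small}, this yields
\[
0\le\rho_k(\varepsilon)\le k\varepsilon^{k-1}w_0\le kc\,\big(P^{k-1}U^{q-k+1}\big)\,\varepsilon^k.
\]
A polynomial of degree less than $k$ that is $O(\varepsilon^k)$ as $\varepsilon\to0$ is zero.
So $\rho_k=0$, all the $w_j$ vanish, and the induction is complete.

Finally, $\rho_q(1)=0$ says that $D(\ba+\bb)^q=(D(\ba)+D(\bb))^q$.
\end{proof}

\begin{theorem}\label{thm-criterion}
Assume Setup~\ref{setup}. The following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is asymptotically decomposable.
\item $F_A^\sharp$ agrees with a polynomial on $\ZZ_+^{2s}$.
\item For every divisorial valuation, $\ba\mapsto\ord_Z(V^\ba)$ agrees with a linear form on $\ZZ_+^s$.
\item $D(\ba+\bb)=D(\ba)+D(\bb)$ for all $\ba,\bb\in\ZZ_+^s$.
\end{enumerate}
If they hold, then $F_A$ agrees with a polynomial $G_A\in\VV^q_s$. They hold when the grading is decomposable.
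\end{theorem}

\begin{proof}
An additive map from $\ZZ_+^s$ to a real vector space extends to a linear map on $\RR^s$.
Also, $\ord_Z$ is additive on products of families.
So Proposition~\ref{prop-rees}, applied to the product of $V^\ba$ and $V^\bb$ inside $V^{\ba+\bb}$, shows that (a), (c) and (d) are equivalent.
By \eqref{eq-F}, (d) implies (b). By Proposition~\ref{prop-key}, (b) implies (a).

Assume (d) and extend $D$ linearly. Then $G_A(x)=D(x)^q/q!$ is a polynomial.
For rational $\delta>0$, each $D(\ee_i+\delta\one)$ is a positive rational multiple of the class of a family.
Hence, by \eqref{eq-mixed},
\[
G_A(x+\delta|x|\one)=\frac1{q!}\Big(\sum_ix_iD(\ee_i+\delta\one)\Big)^q
\]
is a limit of realizable forms. Letting $\delta\to0$ gives $G_A\in\VV^q_s$.

If the grading is decomposable, then $V^\ba$ is the product of the families $V^{a_i\ee_i}$. So
\begin{equation}\label{eq-decomp}
D(\ba)=a_1D_1+\dots+a_sD_s,\qquad\text{where $D_i$ is the class of $V^{\ee_i}$,}
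\end{equation}
and (d) holds.
\end{proof}

The next example shows that $F_A^\sharp$ cannot be replaced by $F_A$ in condition (b).

\begin{example}\label{ex-cancel}
Let $[A]_{(n_1,n_2)}$ be spanned by the monomials $z_1^iz_2^jt_1^{n_1}t_2^{n_2}$ with
\[
0\le i\le2n_2,\qquad 0\le j\le 2n_1,\qquad i+j\le n_1+n_2.
\]
This algebra is finitely generated, and
\[
F_A(n_1,n_2)=\tfrac12(n_1+n_2)^2-\tfrac12(n_1-n_2)^2=2n_1n_2
\]
is a volume polynomial.
However, the asymptotic order of vanishing along $z_1=\infty$ is $-\min(n_1+n_2,2n_2)$, which is not linear.
So $A$ is not asymptotically decomposable.
\end{example}

\begin{example}[Multigraded linear series]
Let $H_1,\dots,H_s$ be effective Cartier divisors with big sum on a normal variety $X$, and let
\[
A=\bigoplus_{\bn\in\NN^s} H^0\big(X,\OO(n_1H_1+\dots+n_sH_s)\big).
\]
This algebra is of almost integral type \cite[\S7]{CMM}.
Up to a linear function, $\ord_Z(V^\ba)$ is the asymptotic multiplicity $\sigma_Z(\sum a_iH_i)$ of the base locus along $Z$.
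Thus $F_A^\sharp$ is a polynomial exactly when all these multiplicities are linear in $\ba$.

This holds if the $H_i$ are nef. Indeed, a nef and big divisor is $\QQ$-linearly equivalent to an ample divisor plus an arbitrarily small multiple of a fixed effective divisor, so all its $\sigma_Z$ vanish.
\end{example}

\section{Algebras with decomposable grading}\label{sec-uniform}

We now compare the Hilbert function with the volume function in all large degrees.
The upper bound holds for every algebra of finite volume. The lower bound uses decomposability.

\begin{theorem}\label{thm-uniform}
Assume Setup~\ref{setup}, and write $m(\bn)=\min_in_i$.
\begin{enumerate}[(i)]
\item There is a constant $C$ such that $\dim[A]_\bn\le(1+C/m(\bn))^qF_A(\bn)$ for all $\bn\in\ZZ_+^s$.
\item If the grading is decomposable, then $\dim[A]_\bn/G_A(\bn)\to1$ as $m(\bn)\to\infty$.
\end{enumerate}
\end{theorem}

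\begin{proof}
(i) Write $m=m(\bn)$ and $\Delta=\Delta(V^\bn)$.
Choose $C$ such that $\Delta(V^\one)$ contains a translate of $C^{-1}[0,1]^q$.
Since $\Delta\supset\Delta(V^{m\one})=m\Delta(V^\one)$, the set $\Delta+[0,1]^q$ lies in a translate of $(1+C/m)\Delta$.
By Proposition~\ref{prop-fujita},
\[
\dim[A]_\bn\le\ell\cdot\#(\Delta\cap\ZZ^q)\le\ell\cdot\Vol\big(\Delta+[0,1]^q\big)\le(1+C/m)^qF_A(\bn).
\]

(ii) Take $p$ with $\kk(L_{p\one})=K$, and let $B$ be the standard $\NN^s$-graded domain with
\[
[B]_\bn=(L_{p\ee_1})^{n_1}\cdots(L_{p\ee_s})^{n_s}\,t^\bn .
\]
It satisfies Setup~\ref{setup} with the same field $K$.
Its multigraded Hilbert polynomial $P=\sum_\beta c_\beta x^\beta$ has degree $q$ and leading form $G_B$.
We first show that $P(\bn)/G_B(\bn)\to1$ as $m(\bn)\to\infty$.

By (i), there is $n_0$ such that $0\le P(\bn)\le2G_B(\bn)$ for all $\bn\ge n_0\one$.
By interpolation, each term $c_\beta\bn^\beta$ is a linear combination, with coefficients independent of $\bn$, of the values $P(j_1n_1,\dots,j_sn_s)$ with $1\le j_i\le q+1$.
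Since $G_B$ has non-negative coefficients, it follows that $\bn^\beta\le C'G_B(\bn)$ for all $\bn\ge n_0\one$ whenever $c_\beta\ne0$.

Applying this to $n_0\lceil x\rceil$ gives $x^\beta\le C''G_B(x)$ for all real $x\ge\one$.
With $x=\bn/m(\bn)$ we obtain
\[
\bn^\beta\le C''\,m(\bn)^{|\beta|-q}\,G_B(\bn).
\]
So the terms of $P$ of degree less than $q$ are $o(G_B(\bn))$, as claimed.

Now $\dim[A]_\bn\ge\dim[B]_{\lfloor\bn/p\rfloor}$, so
\[
\dim[A]_\bn\ge(1-o(1))\,p^{-q}G_B(\bn)\qquad\text{as }m(\bn)\to\infty.
\]
By \eqref{eq-mixed} and \eqref{eq-decomp}, the coefficients of $p^{-q}G_B$ converge to those of $G_A$ along $p=j!$.
All these coefficients are non-negative. So, given $\eta>0$, we can choose $p$ with $p^{-q}G_B\ge(1-\eta)G_A$ on the whole positive orthant.
Together with (i), this proves (ii).
\end{proof}

\section{The polynomials that occur}\label{sec-realization}

In this section we construct algebras with a prescribed volume function.
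The first lemma shows that decomposable gradings allow substitutions with real coefficients.

\begin{lemma}\label{lem-subst}
Let $g$ be a realizable form of degree $q\ge1$ in $r$ variables, and let $\Lambda$ be an $r\times s$ matrix with non-negative real entries.
If $g(\Lambda x)\neq0$, then $g(\Lambda x)\in\GG^q_s$.
\end{lemma}

\begin{proof}
We may discard the variables that correspond to zero rows of $\Lambda$.
After rescaling $\Lambda$, we may assume that $g=\frac1{q!}(\sum y_kH_k)^q$ for the hyperplane classes $H_k$ on a $q$-dimensional variety $Y$ in a product of projective spaces.
Dehomogenizing the coordinates gives subspaces $N_1,\dots,N_r\subset\kk(Y)$ that contain $1$ and together generate $\kk(Y)$. They satisfy
\[
\dim\big(N_1^{y_1}\cdots N_r^{y_r}\big)=g(y)+O(|y|^{q-1})
\]
when all the $y_k$ are large. Define
\[
[A]_\bn=\Big(\prod_{i=1}^s\prod_{k=1}^rN_k^{\lfloor\Lambda_{ki}n_i\rfloor}\Big)t^\bn\ \subset\ \kk(Y)[t_1,\dots,t_s].
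\]
Since $1\in N_k$ and the floor function is superadditive, $A$ is an algebra. Its grading is decomposable by construction.
It is contained in $\kk[Nt_1,\dots,Nt_s]$ with $N=(N_1\cdots N_r)^c$ and $c\gg0$, so it is of almost integral type.
Its field of fractions of degree zero is $\kk(Y)$.

In degree $n\ba$, with $\ba\in\ZZ_+^s$, the exponents of the $N_k$ form the vector $n\Lambda\ba+O(1)$, and $\Lambda\ba$ has positive entries.
Hence $F_A(\ba)=g(\Lambda\ba)$.
\end{proof}

\subsection{The interior}
We perturb a realizable form by blowing up complete intersection sets of points, a device familiar from the study of multipoint Seshadri constants (compare \cite{Ku}).
What matters is that the size of the allowed perturbation depends only on the form, and not on the variety that realizes it.

\begin{lemma}\label{lem-blowup}
Let $g(x)\ne0$ be realizable of degree $q\ge1$, and let $\tau_0,\dots,\tau_r\in[0,1]\cap\QQ$. Then
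\[
h(x,y)=g(x+|y|\one)-g(\one)\sum_{k=0}^r\tau_ky_k^q
\]
is realizable.
\end{lemma}

\begin{proof}
We may assume that $\kk$ is algebraically closed and that $g=\frac\lambda{q!}(\sum x_iH_i)^q$ for the hyperplane classes $H_i$ on a variety $X$ in a product of projective spaces.
Then $H=\sum H_i$ is very ample, and $g(\one)=\frac{\lambda}{q!}H^q$.
Write $\tau_k=m_k/m$ with integers $0\le m_k\le m$.

If $m_k=0$, put $\Sigma_k=\emptyset$. Otherwise, let $\Sigma_k\subset X$ be the intersection of $q-1$ general members of $|mH|$ and one general member of $|m_kH|$.
By Bertini's theorem, the $\Sigma_k$ are pairwise disjoint reduced sets of smooth points, and $\#\Sigma_k=\tau_km^qH^q$.
Since $m_k\le m$, the sheaf $\mathcal I_{\Sigma_k}(mH)$ is globally generated.

Blow up all these points, and let $E_k$ be the exceptional divisor over $\Sigma_k$.
Then $W_k=H-\frac1mE_k$ is semiample.
The $E_k$ are disjoint, their products with classes pulled back from $X$ vanish, and $(-E_k)^q=-\#\Sigma_k$. Therefore
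\[
\Big(\sum_ix_iH_i+\sum_ky_kW_k\Big)^q=\Big(\sum_ix_iH_i+|y|H\Big)^q-H^q\sum_k\tau_ky_k^q.
\]
Multiplying by $\lambda/q!$ gives $h$.
\end{proof}

The next proof uses operators close to the identity, in the spirit of the Nuij-type deformations of Lorentzian polynomials in \cite{BH}.

\begin{theorem}\label{thm-interior}
For $q,s\ge1$ we have $\inte(\VV^q_s)\subset\GG^q_s\subset\VV^q_s$, and $\VV^q_s$ is the closure of its interior.
Every point of $\inte(\VV^q_s)$ with rational coefficients is realizable.
\end{theorem}

\begin{proof}
The inclusion $\GG^q_s\subset\VV^q_s$ is part of Theorem~\ref{thm-criterion}.

The $q$-th powers of the linear forms in any nonempty open set span $\RR[x]_q$.
So we can choose linear forms $l_1,\dots,l_r$ with positive rational coefficients such that $l_1^q,\dots,l_r^q$ is a basis of $\RR[x]_q$.
After scaling them down, $l_0=|x|-\sum_{k\ge1}l_k$ also has positive coefficients.
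For $\delta\in\QQ_{>0}$ and $\tau\in\RR^r$, define a linear operator on $\RR[x]_q$ by
\[
T_{\delta,\tau}\,g=g(x+\delta|x|\one)-\delta^qg(\one)\sum_{k=1}^r\tau_kl_k^q.
\]

\smallskip
\noindent\emph{Claim.} Let $g\ne0$ be realizable and let $\tau\in[0,1]^r$.
Then $T_{\delta,\tau}g$ is obtained from a realizable form by a non-negative real substitution. If $\tau$ is rational, then $T_{\delta,\tau}g$ is realizable.
\smallskip

For rational $\tau$, apply Lemma~\ref{lem-blowup} with the parameters $(0,\tau_1,\dots,\tau_r)$ and substitute $y_k=\delta l_k$ for $0\le k\le r$.
For real $\tau$, apply it with the parameters $(0,1,\dots,1)$ and substitute
\[
y_k=\delta\tau_k^{1/q}l_k\quad(1\le k\le r),\qquad y_0=\delta|x|-\sum_{k\ge1}y_k.
\]
All these linear forms have non-negative coefficients, which proves the claim.

Since $g(\one)>0$, the set $\{T_{\delta,\tau}g:\tau\in(0,1)^r\}$ is open in $\RR[x]_q$.
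By the claim it lies in $\VV^q_s$, and it shrinks to $g$ as $\delta\to0$.
Nonzero realizable forms are dense in $\VV^q_s$, so $\VV^q_s$ is the closure of its interior.

Now let $f\in\inte(\VV^q_s)$. Then $f\neq0$, because volume polynomials have non-negative coefficients.
Put $\tau^\circ=(\frac12,\dots,\frac12)$.
The operator $T_{\delta,\tau^\circ}$ tends to the identity as $\delta\to0$.
So we can fix $\delta$ such that it is invertible and $g_0=T_{\delta,\tau^\circ}^{-1}f$ lies in $\VV^q_s\setminus\{0\}$.

For every form $g$ with $g(\one)\ne0$, there is a unique $\tau(g)\in\RR^r$ such that $T_{\delta,\tau(g)}\,g=f$.
It depends continuously on $g$, and $\tau(g_0)=\tau^\circ$.
Choose a realizable $g$ so close to $g_0$ that $g(\one)>0$ and $\tau(g)\in(0,1)^r$.
The claim and Lemma~\ref{lem-subst} give $f\in\GG^q_s$.
If $f$ has rational coefficients, then $\tau(g)$ is rational, so $f$ is realizable by the claim.
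\end{proof}

\subsection{The boundary}
The variables in which $G_A$ has degree at most one are subject to a rationality condition.

\begin{proposition}\label{prop-rational}
Assume Setup~\ref{setup}, with a decomposable grading.
Let $I$ be the set of indices $i$ such that $G_A$ has degree at most one in $x_i$.
Then there are real numbers $\lambda_i>0$ such that $G_A\big(\sum_{i\in I}\lambda_ix_i\ee_i\big)$ is realizable.
\end{proposition}

\begin{proof}
By \eqref{eq-decomp}, $G_A=\frac1{q!}(\sum x_iD_i)^q$.
Fix $i\in I$, and let $K_i\subset K$ be the field generated by all the $L_{p\ee_i}$. It is finitely generated over $\kk$.
If $K_i$ had transcendence degree at least two, Lemma~\ref{lem-index}(iii) would give $D_i^2D(\one)^{q-2}>0$, contrary to $i\in I$.

If $K_i$ is algebraic over $\kk$, then $D_i=0$, and we put $N_i=\kk$ and $\lambda_i=1$.
Otherwise, $K_i$ is the function field of a normal projective curve $C_i$. Choose $p_0$ such that $N_i=L_{p_0\ee_i}$ generates $K_i$.

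For $p\ge p_0$, the subspace $L_{p\ee_i}$ defines a line bundle of positive degree on $C_i$. Its pullback to a model mapping to $C_i$ is the sheaf generated by $L_{p\ee_i}$.
Any two line bundles of positive degree on $C_i$ are numerically proportional, and hence so are their pullbacks.
So the class of $L_{p\ee_i}$ in $\CC$ is a positive multiple of the class of $N_i$, which is nonzero by Lemma~\ref{lem-index}(iii).
Passing to the limit in \eqref{eq-mixed}, we get $\lambda_iD_i=N_i$ for some real $\lambda_i>0$.

Thus $G_A(\sum_{i\in I}\lambda_ix_i\ee_i)=\frac1{q!}(\sum_{i\in I}x_iN_i)^q$, which is realizable.
\end{proof}

\begin{theorem}\label{thm-boundary}
Let $f$ be a nonzero form of degree $q\ge1$ in $s$ variables.
\begin{enumerate}[(i)]
\item Suppose that $f$ has degree at most one in each variable. Then $f\in\GG^q_s$ if and only if $f(\lambda_1x_1,\dots,\lambda_sx_s)$ is realizable for some real numbers $\lambda_i>0$.
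\item Suppose that $q=2$. Let $M$ be the Hessian of $f$, and let $I=\{i:M_{ii}=0\}$. Then $f\in\GG^2_s$ if and only if $M$ has non-negative entries and exactly one positive eigenvalue, and there are $\lambda_i>0$ with $\lambda_i\lambda_jM_{ij}\in\QQ$ for all $i,j\in I$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Proposition~\ref{prop-rational} and Lemma~\ref{lem-subst}.
Necessity in (ii) follows from the inclusion $\GG^2_s\subset\VV^2_s$, Theorem~\ref{thm-quadrics} and Proposition~\ref{prop-rational}.

For sufficiency, give $W=\RR^s/\ker M$ the nondegenerate form induced by $M$, and let $v_i$ be the image of $\ee_i$. Put $v=\sum v_i$.
All the $v_i$ lie in the convex cone
\[
\Omega=\{u\in W:\langle u,u\rangle\ge0,\ \langle u,v\rangle\ge0\},
\]
and those with $i\notin I$ lie in its interior.

We claim that $W$ has a $\QQ$-structure on which the form is rational and which contains a positive multiple of each $v_i$ with $i\in I$.
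Suppose first that two of these isotropic vectors are linearly independent.
Then their sum has positive square, so the span $W_I$ of all of them is nondegenerate.
The vectors $\lambda_iv_i$ have a rational Gram matrix, so they span a $\QQ$-structure on $W_I$. We complete it with an orthonormal basis of the negative definite space $W_I^\perp$.
Otherwise, the nonzero $v_i$ with $i\in I$, if there are any, lie on one isotropic ray. We then choose an orthonormal basis of $W$ in which this ray is rational. This proves the claim.

Each point in the interior of $\Omega$ is a non-negative combination of rational points of $\Omega$.
So there are rational vectors $w_1,\dots,w_r\in\Omega$ and real numbers $\Lambda_{ki}\ge0$ with $v_i=\sum_k\Lambda_{ki}w_k$ for all $i$.
The Gram matrix of the $w_k$ has non-negative rational entries and at most one positive eigenvalue.
By Theorem~\ref{thm-quadrics}, it is the Hessian of a realizable form $g$.
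Since $f(x)=g(\Lambda x)$, Lemma~\ref{lem-subst} completes the proof.
\end{proof}

The last example finishes the proof of Theorem~\ref{thmD}. It also shows that Theorem~\ref{thmA} reaches polynomials that Theorem~\ref{thm-CMM} cannot.

\begin{example}\label{ex-zonotope}
Let $u_1=(1,0)$, $u_2=(0,1)$, $u_3=(1,1)$ and $u_4=(1,\sqrt2)$, and consider the Minkowski sum $P(\bn)=\sum_in_i[0,u_i]\subset\RR^2$.
Let $[A]_\bn$ be spanned by the monomials $z^\alpha t^\bn$ with $\alpha\in P(\bn)\cap\ZZ^2$.
Then $A$ is of almost integral type, and
\[
F_A(\ba)=\Vol P(\ba)=\sum_{i<j}|\det(u_i,u_j)|\,a_ia_j.
\]
For any divisorial valuation, $\ord_Z(V^\ba)$ is the minimum over $P(\ba)$ of the linear function $\alpha\mapsto\alpha_1\ord_Z(z_1)+\alpha_2\ord_Z(z_2)$.
This minimum is linear in $\ba$. By Theorem~\ref{thm-criterion}, $A$ is asymptotically decomposable and $G_A\in\VV^2_4$.

The Hessian $M$ of $G_A$ has zero diagonal, and
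\[
\frac{M_{14}M_{23}}{M_{13}M_{24}}=\sqrt2.
\]
This ratio does not change when the variables are rescaled.
By Proposition~\ref{prop-rational}, no algebra of finite volume with decomposable grading has the volume function $G_A$.
\end{example}

\end{document}
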